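# Rigid finite type dynamics and limit spaces of selfsimilar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haïssinsky and Pilgrim proved that the limit dynamical system of a finitely generated, contracting, recurrent selfsimilar group is of finite type. We strengthen the conclusion to a property that we call *rigid finite type*, and we prove that this property characterizes such systems. More generally, a self-map of a continuum is the limit dynamical system of a contracting group if and only if it is a sofically presented branched covering whose iterates have bounded local degree. The strengthening is necessary for a converse. We construct uncountably many pairwise nonconjugate systems of finite type, of which only countably many can come from groups or have a sofic presentation.

**Contents.** 1. Introduction. 2. Definitions and first properties. 3. Examples of finite type systems with no sofic presentation. 4. Selfsimilar groups. 5. Finiteness principles for presentations. 6. $f:X\to X$ is a limit dynamical system.

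## 1. Introduction

Near the Julia set of a subhyperbolic rational map, the iterates that carry small disks to disks of definite size look, after rescaling, like finitely many power maps. The boundary of a hyperbolic group has a similar finiteness, expressed by Cannon's theorem on cone types. For groups, this local statement has a global consequence: the whole structure is described by finite automata.

Haïssinsky and Pilgrim [HP] formulated the local statement for an expanding branched covering $f:X\to X$. They pull back a finite open cover under the iterates of $f$. The map is of *finite type* if the iterates between the resulting sets have finitely many models. Their principal theorem [HP, Theorem 6.15] says that the limit dynamical system of a finitely generated, contracting, recurrent selfsimilar group is of finite type. They also record the suspicion that finite type systems are finitely presented.

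Finite presentation forces expansivity [F, KS], which fails near any branch point. So the suspicion should be read with the weaker notion of Kopra and Salo [KS]: a system is *sofically presented* if it is the quotient of a subshift by a sofic equivalence relation. In this paper we determine how local finiteness, sofic presentations and selfsimilar groups are related. As in the theorem just quoted, the repellor is the whole space.

**Rigid finite type.** We ask that the isomorphisms identifying iterates with their models can be chosen from a family that is closed under restriction and gives each set only finitely many symmetries. Our main result (Theorem 6.5) is that, for a continuous self-map $f$ of a Peano continuum, the following are equivalent:

- $f$ is conjugate to the limit dynamical system of a finitely generated, contracting, recurrent group;
- $f$ is of rigid finite type;
- $f$ is a sofically presented finite branched covering, and the local degrees of its iterates are bounded.

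If the word "recurrent" is dropped, the first and third conditions remain equivalent on every metric continuum.

The main difficulty is to produce a group. The branch values may separate $X$ into infinitely many pieces, so paths have no preferred lifts and no monodromy action is given. We build an automaton that makes the necessary choices. We then prove contraction by showing that the ambiguity in these choices generates only finite groups.

**Twisted mapping tori.** The conclusion of [HP] does not characterize limit dynamical systems. We construct uncountably many pairwise nonconjugate finite type maps of Peano continua (Theorem 3.2). There are only countably many sofically presented systems, so the suspicion above fails even in its weak form. It also follows that rigid finite type is strictly stronger than finite type. The two notions do agree when the branch values of each iterate cut the sets of the cover into finitely many pieces (Proposition 2.3).

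**Earlier work.** Nekrashevych showed that an expanding self-covering of a space, or of an orbispace, is recovered from its iterated monodromy group; see [N1, Chapter 5], [BHN], and the recent account in [N2, §2]. For a branched map, this requires a compatible orbispace structure as input. Here none is given, and its existence is a consequence of the theorem.

Kelleher, Steinhurst and Wong [KSW] characterized the postcritically finite selfsimilar structures that come from contracting groups. Hume and Whittaker [HW] realized Putnam's binary factors, which are local homeomorphisms, by contracting groupoids in the sense of [B+]. Such groupoids are an intermediate step for us as well.

That limit spaces have automatic presentations is known; see [N1] and [Ba]. The passage from groups to dynamics in §4 is a short deduction from Nekrashevych's limit $G$-space. The converse and the examples are the main new content.

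**Organization.** In §2 we define rigid finite type and collect facts about branched coverings and automata. The examples are in §3. Section 4 passes from groups to dynamics. Section 5 constructs sofic presentations and puts them in a normal form, from which §6 builds a group.

## 2. Definitions and first properties

Throughout, $X$ is a compact metric space, $f:X\to X$ is continuous, and $d\ge2$.

### 2.1 Finite branched coverings

The *local degree* is $\deg(f;x)=\inf_U\sup_y\#(f^{-1}(y)\cap U)$, where $U$ runs over the neighborhoods of $x$. The map $f$ is a *finite branched covering* (fbc) of degree $d$ if:

1. the local degrees in each fiber add up to $d$;
2. each $x$ has a compact neighborhood $U$ such that, for all $y$ near $f(x)$, the local degrees in $f^{-1}(y)\cap U$ add up to $\deg(f;x)$.

We use the following facts from [HP, §2.1]. An fbc is open, its iterates are fbc's, and local degrees multiply. The set $\mathrm{BV}(f)$ of points with fewer than $d$ preimages is closed and nowhere dense.

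We say that $f$ has *bounded local degree* if $\sup_{n,x}\deg(f^n;x)<\infty$.

**Lemma 2.1 (Fiber measures).** *The map $f$ is an fbc of degree $d$ if and only if both of the following hold:*

- *a dense set of points have exactly $d$ preimages;*
- *there is a weakly continuous family of measures $(\mu_y)_{y\in X}$, where $\mu_y$ is a sum of $d$ unit point masses and has support $f^{-1}(y)$.*

*In that case $\mu_y=\sum_{f(x)=y}\deg(f;x)\,\delta_x$.*

**Proof.** Let $f$ be an fbc and let $y_n\to y=f(x)$. The neighborhood $U$ in (2) contains no other preimage of $y$. By compactness the points of $f^{-1}(y_n)\cap U$ tend to $x$, and their total weight is eventually $\deg(f;x)$. Together with (1), this gives continuity.

Conversely, let $U$ be a compact neighborhood of $x$ containing no other point of its fiber. For $y$ near $f(x)$, continuity gives $\mu_y(U)=\mu_{f(x)}\{x\}$. This number bounds $\#(f^{-1}(y)\cap U)$, with equality for a dense set of $y$. So it equals $\deg(f;x)$, and (1) and (2) follow. ∎

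### 2.2 Finite type and rigid finite type

Let $f$ be an fbc of a Peano continuum $X$, and let $\mathcal U_0$ be a finite cover by connected open sets. Let $\mathcal U_n$ consist of the components of the sets $f^{-n}(U)$, $U\in\mathcal U_0$. Put $\mathbf U=\bigsqcup_n\mathcal U_n$, and call $|U|=n$ the *level* of $U\in\mathcal U_n$. An *iterate* is a surjection $f^k:\widetilde U\to U$ with $\widetilde U,U\in\mathbf U$ and $k=|\widetilde U|-|U|\ge0$.

Every notion of finite type includes the following two axioms.

- **[Expans]** The mesh of $\mathcal U_n$ tends to zero.
- **[Irred]** Each nonempty open set is mapped onto $X$ by some power of $f$.

An *orbit isomorphism* is a homeomorphism $\psi:U_1\to U_2$ between elements of $\mathbf U$ with $f^{|U_2|}\psi=f^{|U_1|}$. If $U'\subset U_1$ has level $|U_1|+j$ with $j\ge0$, then $\psi$ restricts to an orbit isomorphism from $U'$ to a set of level $|U_2|+j$ [HP, Lemma 3.7]. Two iterates are *isomorphic* if they are intertwined by orbit isomorphisms of their sources and of their targets.

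Following [HP], $f$ is *topologically of finite type* if there are finitely many isomorphism classes of iterates. It is of *metric finite type* if there are charts $\psi_U$ from the sets $U\in\mathbf U$ onto finitely many model metric spaces such that:

- after rescaling, the charts are $C$-bi-Lipschitz for a uniform $C$;
- only finitely many maps $\psi_Uf^k\psi_{\widetilde U}^{-1}$ occur.

The metric notion implies the topological one. Indeed, the class of an iterate $\widetilde U\to U$ is determined by $U_0=f^{|U|}(U)$ and the models of the three maps between $\widetilde U$, $U$ and $U_0$. The converse, in a suitable metric and with $C=1$, is [HP, Theorem 3.10].

**Definition 2.2 (Rigid finite type).** The map $f$ is of *rigid finite type* if, for some $\mathcal U_0$ satisfying [Expans] and [Irred], there is a family $\mathcal H$ of orbit isomorphisms such that:

- **(H1)** $\mathcal H$ contains the identities and is closed under composition, inversion and restriction;
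- **(H2)** there are finitely many iterates up to isomorphisms taken from $\mathcal H$;
- **(H3)** each $U\in\mathbf U$ has only finitely many self-maps in $\mathcal H$.

Without (H3), this is exactly topological finite type, since one may then take all orbit isomorphisms.

**Proposition 2.3.** *Let $f$ be topologically of finite type. Suppose that $U\setminus\mathrm{BV}(f^n)$ has finitely many components for each $U\in\mathcal U_0$ and each $n$. Then $f$ is of rigid finite type.*

**Proof.** Let $\mathcal H$ consist of all orbit isomorphisms. Let $\widetilde U\in\mathcal U_n$ and $U=f^n(\widetilde U)$. Over $U\setminus\mathrm{BV}(f^n)$, the map $f^n|\widetilde U$ is an ordinary finite covering whose total space is dense in $\widetilde U$. So an orbit automorphism of $\widetilde U$ is determined by its action on one fiber over each component. This gives (H3). ∎

### 2.3 Sofic presentations

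Sequences are left-infinite, $w=\dots b_2b_1\in B^{-\omega}$, over a finite alphabet. The shift $\sigma$ deletes the last letter $b_1$. Pairs of sequences are regarded as sequences of pairs. For $L\subset B^{-\omega}$, a finite word $u$ and a sequence $w$, put
$$L^u=\{w':w'u\in L\},\qquad L_w=\{u':wu'\in L\}.$$
If there are finitely many sets $L^u$, then there are finitely many sets $L_w$, because $L_w$ is determined by which of the $L^u$ contain $w$.

Call $L$ *regular* if it is recognized by a Büchi automaton reading from right to left. We use these standard facts [PP, LM].

- Regular sets are closed under Boolean operations, products and projections, hence under first-order definitions. They are also closed under topological closure, under $L\mapsto L^u$, and under $L\mapsto\bigcap_{n\ge0}\sigma^{-n}L$.
- A regular set has finitely many sets $L^u$.
- A subshift is sofic if and only if it is regular, if and only if it has finitely many sets $L^u$.

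A *sofic presentation* of $f$ is a continuous surjection $\rho:\Omega\to X$ from a subshift, with $\rho\sigma=f\rho$, whose *kernel* $\mathcal K=\{(w,w'):\rho(w)=\rho(w')\}$ is sofic. The kernel determines $f$ up to conjugacy. Hence there are only countably many conjugacy classes of sofically presented systems.

## 3. Examples of finite type systems with no sofic presentation

We start from a map with infinitely many deck transformations, and use one of them to twist its product with a circle map. Small open sets do not detect the twist. The first space is a variant of Laakso's construction [La].

### 3.1 The construction

In $\mathbb T=\mathbb R/\mathbb Z$ let
$$P=\{0\}\cup\{4^{-k}:k\ge1\},\qquad K=\{\tfrac12\}\cup\{\tfrac12+4^{-k}:k\ge2\}.$$
Then $4K=4P=P$, and the distance from $K$ to $P$ is $1/4$.

Let $L$ be $\mathbb T\times\{+,-\}$ with the two circles glued along $K$. Give it the length metric, and let $\kappa:L\to\mathbb T$ be the projection. Put
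$$Z=\{(l_0,l_1,\dots)\in L^{\mathbb N}:\kappa(l_{i+1})=4\kappa(l_i)\},\qquad |z-z'|=\sup_i4^{-i}|l_i-l_i'|.$$
This space is compact, of diameter at most $1$. Let $f_0:Z\to Z$ delete $l_0$, and let $b(z)=\kappa(l_0)$. Each sequence of signs $(\epsilon_i)$ defines a curve $s\mapsto((4^is,\epsilon_i))_{i\ge0}$ in $Z$, which we call a *leaf*.

**Lemma 3.1.** *For an open arc $I\subset\mathbb T$, the set $b^{-1}(I)$ has finitely many components. Each is open, contains a leaf over $I$, and is mapped onto $Z$ by a power of $f_0$. In particular $Z$ is connected.*

**Proof.** Choose $m$ with $4^mI=\mathbb T$. Two leaves over $I$ whose signs differ at a single index $i\ge m$ meet, because $4^iI$ meets $K$. So the union of the leaves over $I$ with prescribed $\epsilon_0,\dots,\epsilon_{m-1}$ has a dense connected subset, and is connected. These $2^m$ unions cover $b^{-1}(I)$, and $f_0^m$ maps each of them onto $Z$. ∎

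For $k\ge2$ let $I_k=(\frac12+4^{-k-1},\frac12+4^{-k})$. Given $\tau\subset\{2,3,\dots\}$, let $\eta:Z\to Z$ change the sign of $l_0$ when $b(z)\in I_k$ for some $k\in\tau$, and do nothing otherwise.

The involution $\eta$ is an isometry, because the distance between points of $L$ over different components of $\mathbb T\setminus K$ does not depend on their signs. Since $f_0\eta=f_0$ and $\eta^2=\mathrm{id}$, we may define
$$X_\tau=(Z\times\mathbb R)\big/\big((z,t+1)\sim(\eta z,t)\big),\qquad f_\tau[z,t]=[f_0z,4t].$$
Give $X_\tau$ the quotient of the metric $\max\{|z-z'|,2|t-t'|\}$. The function $b$ descends to $X_\tau$.

### 3.2 Uncountably many conjugacy classes

**Theorem 3.2.** *Each $X_\tau$ is a Peano continuum, and $f_\tau$ is an fbc of degree $32$, of metric finite type with $C=1$. Different sets $\tau$ give maps that are not topologically conjugate. Hence all but countably many of the $f_\tau$ have no sofic presentation.*

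**Proof.** Write $f=f_\tau$.

*Branched covering.* The preimages of $[z,t]$ are the points $[z',(t+j)/4]$ with $0\le j<4$ and $f_0z'=\eta^jz$. For each $j$ there are four choices of $b(z')$ and two choices of sign. The two signs give the same point exactly when $b(z')\in K$. By Lemma 2.1, $f$ is an fbc of degree $32$ with branch set $B=b^{-1}(K)$.

*The covers.* A *box* is the image of a product $Y\times I'$, where $Y\subset Z$ and $I'$ is an interval of length at most $1/100$. Such a product embeds isometrically in $X_\tau$. Cover $\mathbb T$ by finitely many open arcs $I$, and $[0,1]$ by finitely many open intervals $I'$, all of length $1/100$. Let $\mathcal U_0$ consist of the boxes $W\times I'$ with $W$ a component of $b^{-1}(I)\subset Z$.

Suppose inductively that $U\in\mathcal U_{n-1}$ is an open box, and that $b(U)$ is an arc of length $4^{1-n}/100$. Then $f^{-1}(U)$ is a disjoint union of sixteen open boxes, indexed by the inverse branches of the coordinates $b$ and $t$. Each of them projects onto an arc $\tilde I$. It consists of two copies of $U$, distinguished by the sign of $l_0$ and glued over $\tilde I\cap K$. In such a box,
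$$|x-x'|=\max\{|l_0-l_0'|,\ \tfrac14|f(x)-f(x')|\},\tag{3.1}$$
and the first term is at most the second when the signs agree.

If $\tilde I$ misses $K$, the two copies are elements of $\mathcal U_n$, and $f$ maps each onto $U$ by a similarity of ratio $4$. Otherwise the box is a single element of $\mathcal U_n$, which we call *critical*.

*Models.* Let $\widetilde U\in\mathcal U_n$ be critical. Put $U_0=f^n(\widetilde U)$ and $I=b(U_0)$. For $1\le i\le n$ the arc $b(f^i\widetilde U)$ meets $P$, so it misses $K$. Hence the second term of (3.1) equals $4^{-n}|f^n(x)-f^n(x')|$. For opposite signs, the first term is
$$\min\{|b(x)-c|+|c-b(x')|:c\in K\cap3\tilde I\},$$
where $3\tilde I$ denotes the concentric arc of triple length.

Multiplication by $4^n$ is a similarity from $3\tilde I$ onto $3I$. It sends $K\cap3\tilde I$ either to $P\cap3I$ or to $\{0\}$. This is because, in $\mathbb R$, the set $4^n(K-\frac12)$ is the union of $P$ and a set of positive integers. Therefore
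$$\psi_{\widetilde U}(x)=(f^n(x),\ \text{sign of }l_0)$$
is a similarity of ratio $4^n$ onto one of at most two fixed doubles of $U_0$.

Put $\psi_U=\mathrm{id}$ at level zero, and $\psi_U=\psi_{f(U)}\circ f$ for noncritical $U$ of positive level. In these charts, every iterate is either an identity or the folding of a double onto its $U_0$.

Elements of $\mathcal U_n$ are open and connected, and have diameter $O(4^{-n})$. This gives [Expans] and local connectedness. Lemma 3.1 gives connectedness and [Irred]. So $f$ is of metric finite type with $C=1$.

*Recovering $\tau$.* The set $F=b^{-1}(0)$ is $\{+,-\}^{\mathbb N}\times\mathbb T$, and $f$ acts on it as the shift times multiplication by $4$. So $F$ is the closure of the set of periodic points in $f(B)=b^{-1}(P)$. For $k\ge2$, the points of $B$ that first enter $F$ at time $k$ form the set $B_k=b^{-1}(\frac12+4^{-k})$. Thus the number of components of $X_\tau\setminus B$ whose closure meets both $B_k$ and $B_{k+1}$ is a conjugacy invariant.

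By Lemma 3.1, these are exactly the components lying over $I_k$. They correspond to the $\eta$-orbits of components of $b^{-1}(I_k)\subset Z$. The latter set has a finite number $N_k>0$ of components, independent of $\tau$, and the sign of $l_0$ is constant on each. So the invariant is $N_k/2$ if $k\in\tau$, and $N_k$ otherwise. ∎

## 4. Selfsimilar groups

### 4.1 Limit spaces

Let $A$ be an alphabet of $d$ letters. A group $G$ of automorphisms of the rooted tree $A^*$ is *selfsimilar* if it contains the restrictions $g|_v$ defined by $g(vw)=g(v)\,g|_v(w)$. It is *contracting* if there is a finite set $\mathcal N$ such that, for each $g$, we have $g|_v\in\mathcal N$ for all long $v$.

The group is *recurrent* if it is transitive on $A$ and $g\mapsto g|_a$ maps the stabilizer of a letter $a$ onto $G$. Equivalently, the action $h\cdot(a,g)=(h(a),h|_ag)$ on $A\times G$ is transitive.

Let $G$ be contracting. For $\alpha\in A^{-\omega}$, let $\alpha_n$ be the word formed by its last $n$ letters. Two sequences $\alpha,\beta$ are *asymptotically equivalent* if $g_n(\alpha_n)=\beta_n$ for all $n$, with the $g_n$ in a finite subset of $G$. The quotient is the *limit space* $J$. The shift induces the *limit dynamical system* $f:J\to J$. This is the map $\partial F:\partial\Sigma\to\partial\Sigma$ of [HP].

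The *limit $G$-space* $\mathcal X$ is the quotient of $A^{-\omega}\times G$ in which $(\alpha,g)\sim(\beta,h)$ if the $g_n$ can be chosen so that also $g_n|_{\alpha_n}g=h$. Put $[\alpha,g]h=[\alpha,gh]$ and $[\alpha,g]\otimes v=[\alpha g(v),g|_v]$. The *tile* $\mathcal T$ is the image of $A^{-\omega}\times\{1\}$.

**Theorem 4.1 (Nekrashevych [N1, §2.11, Chapter 3, §4.6]).**

1. *The space $J$ is compact and metrizable. Asymptotic equivalence is the set of label sequences of a finite graph, hence is sofic. If $G$ is finitely generated and recurrent, then $J$ is a Peano continuum.*
2. *The space $\mathcal X$ is locally compact and Hausdorff, $G$ acts on it properly, and $\mathcal X/G=J$.*
3. *The map $(\xi,v,g)\mapsto(\xi\otimes v)g$ identifies $\mathcal X$ with the quotient of $\mathcal X\times A^n\times G$ by the action $h\cdot(\xi,v,g)=(\xi h^{-1},h(v),h|_vg)$. In particular this map is open.*
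4. *(Change of basis.) Given elements $g_a\in G$ for $a\in A$, there is a conjugate contracting selfsimilar action with the same limit $G$-space and limit dynamical system, in which $\xi\otimes a$ is replaced by $(\xi\otimes a)g_a$.*

Let $\theta_v(\xi)\in J$ be the class of $\xi\otimes v$, and put $\theta=\theta_\emptyset$. These maps are continuous and open, and
$$\theta_v(\xi g)=\theta_{g(v)}(\xi),\qquad\theta_{uv}(\xi)=\theta_v(\xi\otimes u),\qquad f\theta_{va}=\theta_v.\tag{4.1}$$
For $|v|=|v'|$, part (3) gives
$$\theta_v(\xi)=\theta_{v'}(\xi')\iff \xi=\xi'h\ \text{ and }\ v'=h(v)\ \text{ for some }h\in G.\tag{4.2}$$

### 4.2 Limit dynamical systems are of rigid finite type

For recurrent groups, the branched covering property below is [HP, Theorem 6.13]. We borrow from its proof the device of maximizing the degree.

**Proposition 4.2.** *The limit dynamical system of any contracting group is a sofically presented fbc of degree $d$ with bounded local degree.*

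**Proof.** For $y=\theta(\xi)$ put $\mu^n_y=\sum_{v\in A^n}\delta_{\theta_v(\xi)}$. By (4.1) this measure depends only on $y$, depends continuously on it, and has support $f^{-n}(y)$. Let $m_n(x)$ be its mass at $x\in f^{-n}(y)$.

By (4.2), $m_n(x)$ is at most the order of the stabilizer $G_\xi$. These orders are bounded, since the action is proper and cocompact. By (4.1), $m_{n+k}(x')=m_k(x')\,m_n(f^kx')$.

Choose $(n,x)$ maximizing $m_n(x)$. Then $m_k=1$ on $f^{-k}(x)$ for every $k$. So each iterated preimage of $x$ has $d$ preimages. These points meet the image of every cylinder, so they are dense. Now apply Lemma 2.1 and Theorem 4.1(1). ∎

**Theorem 4.3 (Limit dynamics is rigid).** *If $J$ is a Peano continuum, then $f$ is of rigid finite type.*

**Proof.** By properness, each $\xi\in\mathcal X$ has arbitrarily small relatively compact open neighborhoods $D$ that are invariant under the finite group $G_\xi$ and disjoint from their other translates. Shrinking $D$, we may assume that $\theta(D)=D/G_\xi$ is connected. Then $D$ is connected: a nonempty open and closed subset of $D$ maps onto $D/G_\xi$, so it contains $\xi$. In particular $\mathcal X$ is locally connected.

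Choose finitely many such sets $D_i$, with groups $G_i$, whose images are distinct and form a cover $\mathcal U_0$ of $J$. By (4.1) and (4.2), $\mathcal U_n$ consists of the sets $\theta_v(D_i)$ with $|v|=n$. Two words give the same set exactly when they lie in one $G_i$-orbit. Moreover, $\theta_v$ identifies $\theta_v(D_i)$ with $D_i/G_{i,v}$, where $G_{i,v}$ is the stabilizer of $v$ in $G_i$.

Each $D_i$ is covered by finitely many translates of $\mathcal T$. So the connected set $\theta_v(D_i)$ is covered by a bounded number of images of cylinders of length $|v|$. This gives [Expans]. Every nonempty open set contains the image of a cylinder, which gives [Irred].

Let $\mathcal H$ consist of all homeomorphisms $\psi:\theta_v(D_i)\to\theta_w(D_i)$ such that $\psi\theta_v=\theta_w$ on $D_i$, where $v,w$ are words of any lengths. These are orbit isomorphisms. By (4.1), such a $\psi$ also satisfies $\psi\theta_{g(v)}=\theta_{g(w)}$ for $g\in G_i$. Hence $\mathcal H$ is closed under composition and inversion, and each set has at most $\#G_i$ self-maps.

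Such a $\psi$ exists whenever $G_{i,v}=G_{i,w}$. So the class of the iterate $\theta_{vy}(D_i)\to\theta_v(D_i)$ is determined by $(i,G_{i,v},G_{i,vy})$. This gives (H2).

It remains to treat restrictions. Let $\psi\theta_v=\theta_w$ on $D_i$, and let $\theta_{uv'}(D_j)\subset\theta_v(D_i)$ with $|v'|=|v|$. The connected set $D_j\otimes u$ projects into $\theta(D_i)$, so it lies in a translate $D_ig$. Define $\lambda:D_j\to D_i$ by $\lambda(\zeta)=(\zeta\otimes u)g^{-1}$. By (4.1),
$$\theta_{uy}=\theta_{g(y)}\circ\lambda\quad\text{on }D_j,\text{ for every word }y.$$
Taking $y=v'$ shows that $g(v')\in G_iv$. After multiplying $g$ on the left by an element of $G_i$, we may assume $g(v')=v$. Then $\psi\theta_{uv'}=\theta_w\lambda=\theta_{u\,g^{-1}(w)}$ on $D_j$. So the restriction of $\psi$ lies in $\mathcal H$. ∎

### 4.3 Recurrence

**Proposition 4.4.** *If $G$ is contracting and $J$ is a Peano continuum, then some finitely generated, contracting, recurrent group on $A^*$ has the same limit dynamical system.*

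**Proof.** We have seen that $\mathcal X$ is locally connected. Its components are therefore open, and $G$ permutes them transitively because $J$ is connected. Let $\mathcal X_0$ be a component and let $G_0$ be its stabilizer. By Theorem 4.1(4), we may assume that $\mathcal X_0\otimes a\subset\mathcal X_0$ for all $a$. The identity $(\xi g)\otimes a=(\xi\otimes g(a))\,g|_a$ then shows that $G_0$ is selfsimilar, hence contracting.

We claim that $\mathcal T\subset\mathcal X_0$. Take $[\beta,g]\in\mathcal X_0$ and any $\alpha\in A^{-\omega}$. The points
$$[\beta,g]\otimes\alpha_n=[\beta g(\alpha_n),\,g|_{\alpha_n}]$$
lie in $\mathcal X_0$. The element $g$ has finitely many restrictions, so along a subsequence $\beta g(\alpha_n)\to\gamma$ and $g|_{\alpha_n}=h$ is constant. Hence for every $m$, some restriction $g_m$ of $g$ satisfies $g_m(\alpha_m)=\gamma_m$ and $g_m|_{\alpha_m}=h$. So $[\alpha,1]=[\gamma,h]$, and this point lies in the closed set $\mathcal X_0$.

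It follows that $\mathcal X_0=\mathcal TG_0$, and that the finite set $N=\{g:\mathcal Tg\cap\mathcal T\ne\emptyset\}$ lies in $G_0$. These translates of $\mathcal T$ form a locally finite closed cover of the connected space $\mathcal X_0$, so $N$ generates $G_0$.

If $\alpha$ and $\beta$ are asymptotically equivalent for $G$, then (4.2), applied to $[\sigma^n\alpha,1]$ and $[\sigma^n\beta,1]$, gives $h\in N$ with $h(\alpha_n)=\beta_n$. So $G$ and $G_0$ define the same equivalence relation.

Finally, the open sets $(\mathcal X_0\otimes a)g$, for $(a,g)\in A\times G_0$, cover $\mathcal X_0$. By Theorem 4.1(3), two of them can meet only if their indices lie in one $G_0$-orbit. By connectedness there is a single orbit, which means that $G_0$ is recurrent. ∎

## 5. Finiteness principles for presentations

### 5.1 Rigid systems are sofically presented

**Theorem 5.1.** *A map of rigid finite type is sofically presented and has bounded local degree.*

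**Proof.** The degree bound is immediate from (H2).

Choose finitely many representatives $V_q$ of the $\mathcal H$-classes in $\mathbf U$, with each element of $\mathcal U_0$ representing its own class. A *frame* of $U$ is a map $V_q\to U$ in $\mathcal H$. By (H3), each set has finitely many frames. By (H2), the maps $\alpha^{-1}f^k\tilde\alpha$, where $\tilde\alpha$ and $\alpha$ are frames of the source and target of an iterate, form a finite set $\mathcal M$.

Choose $\ell\ge1$ so that all sets of level at least $\ell$ have diameter less than half a Lebesgue number of $\mathcal U_0$. Applying $f^n$ and using connectedness gives:

$(*)$ *If $W,W'\in\mathbf U$ meet and have levels at least $n+\ell$, then $\overline{W\cup W'}$ lies in an element of $\mathcal U_n$.*

A *child* of $U$ is a set of level $|U|+\ell$ whose closure lies in $U$. Elements of $\mathcal H$ carry children bijectively to children.

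*The coding.* Form a finite graph with vertices $q$. For each child $U$ of $V_q$, draw an edge $e$ from the class $e^-$ of $U$ to $e^+=q$, and choose a frame $\phi_e:V_{e^-}\to U$. For a path $u=e_m\dots e_1$, the composition $\phi_u=\phi_{e_1}\circ\dots\circ\phi_{e_m}$ is a frame, by (H1).

For a left-infinite path $w$, the images of these frames form a descending chain of children. They shrink to a point $z(w)$, which depends continuously on $w$. We have $z(we)=\phi_e(z(w))$.

Replace each edge $e$ of $w$ by the block $(e,\ell-1)\dots(e,0)$, and then delete the last $j$ letters, where $0\le j<\ell$. The resulting sequences form a subshift of finite type $\Omega$. On such a sequence, define $\rho$ to be $f^{|V_q|+j}(z(w))$, where $w$ ends at $q$. Since $f^{|V_{e^+}|+\ell}\phi_e=f^{|V_{e^-}|}$, we have $\rho\sigma=f\rho$.

By $(*)$ and König's lemma, every point of $X$ lies in an infinite chain of children starting at level zero. So $\rho$ is onto.

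*The kernel.* Consider a word $\mathbf u$ of $\Omega$ of length $n\ge\ell$, with leftmost letter $(e_m,j')$ and rightmost letter $(e_1,j)$. Its extensions to the left correspond to the paths $w$ ending at $e_m^-$, in a way that depends only on its leftmost letter. On them, $\rho$ takes the value $\chi(z(w))$, where
$$\chi=f^{|V_{e_1^+}|+j}\circ\phi_{e_m\dots e_1}.$$
The image $W$ of $\chi$ has level $m\ell-j\in[n,n+\ell)$. We can write $\chi=\alpha g$, with $\alpha$ a frame of $W$ and $g\in\mathcal M$.

Let $\mathbf u'$ be another word of length $n$, with corresponding data $W',\alpha',g'$. If $W\cap W'=\emptyset$, then $\mathcal K^{(\mathbf u,\mathbf u')}$ is empty. Otherwise, by $(*)$, both sets lie in an element of $\mathcal U_{n-\ell}$. Let $\beta$ be a frame of that element. Then $\mathcal K^{(\mathbf u,\mathbf u')}$ is described by the two leftmost letters and the equation
$$(\beta^{-1}\alpha)\,g\,(z(w))=(\beta^{-1}\alpha')\,g'\,(z(w')).$$
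By (H1), $\beta^{-1}\alpha$ and $\beta^{-1}\alpha'$ are frames of sets of level at most $\max_q|V_q|+2\ell$. There are finitely many such frames. So there are finitely many sets $\mathcal K^{(\mathbf u,\mathbf u')}$, and $\mathcal K$ is sofic. ∎

### 5.2 Balanced presentations

An arbitrary sofic presentation may have infinite fibers. Also, a given address of $x$ need not extend to an address of each preimage of $x$. We now arrange that it does, with the correct multiplicities.

Let $E$ be a finite directed graph in which every vertex has exactly $d$ outgoing edges and is the end of some left-infinite path. Let $\Omega_E$ be the space of left-infinite paths. A sofic presentation $\pi:\Omega_E\to X$ of an fbc of degree $d$ is *balanced* if
$$\sum_e\delta_{\pi(\xi e)}=\mu_{\pi(\xi)}\qquad(\xi\in\Omega_E),$$
where $e$ runs over the edges extending $\xi$. Since local degrees multiply, this implies
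$$\#\{u:|u|=n,\ \pi(\xi u)=x\}=\deg(f^n;x)\qquad\text{for }x\in f^{-n}(\pi(\xi)).\tag{5.1}$$

**Theorem 5.2 (Balancing).** *Every sofically presented fbc has a balanced presentation.*

The proof uses two familiar devices: lexicographically least representatives, as in the theory of automatic groups, and a version of the Krieger cover of a sofic shift.

**Proof.** Let $\rho:\Omega\to X$ be a sofic presentation with kernel $\mathcal K$.

*Step 1: finitely many preferred addresses.* Order sequences by the rightmost letter at which they differ. For a finite word $u$, the relation $\mathcal K^{(u,u)}$ is an equivalence relation on $\Omega^u$ with compact classes. Let $\Xi\subset\Omega$ be the set of sequences that are least in their class for at least one $u$.

There are only finitely many of these relations. Hence $\Xi$ is regular, and a fixed finite set of words $u$ suffices in its definition. If $wb$ is least for $u$, then $w$ is least for $bu$. So $\sigma\Xi\subset\Xi$.

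Put $\Xi(x)=\Xi\cap\rho^{-1}(x)$. Taking $u$ empty shows that $\Xi(x)\ne\emptyset$. For each $u$, the map $w\mapsto\rho(wu)$ embeds the elements of $\Xi(x)$ that are least for $u$ into $f^{-|u|}(x)$. So $\#\Xi(x)$ is bounded independently of $x$.

*Step 2: a generating partition.* List $\Xi(x)$ in increasing order. For each element $w$ of the list, record its last letter and the rank of $\sigma w$ in $\Xi(f(x))$. Call this record the *color* $c(x)$. There are finitely many colors. The $\rho$-preimage of each color class is first-order definable from regular relations, so it is regular. Define the itinerary
$$\iota(x)=\dots c(f^2x)\,c(fx)\,c(x).$$
The set $\Gamma=\{(w,\iota(\rho w)):w\in\Omega\}$ is defined by imposing one regular condition on all shifts of a pair. So $\Gamma$ is regular, and so is its projection $\Lambda=\iota(X)$.

The last $n$ letters of $\iota(x)$ determine the last $n$ letters of every element of $\Xi(x)$. Hence $\iota$ is injective and its inverse is uniformly continuous. The inverse extends to a continuous map $\bar\pi:\overline\Lambda\to X$ with $\bar\pi\sigma=f\bar\pi$.

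The regular set $\overline\Gamma$ projects onto $\overline\Lambda$, and $\rho(w)=\bar\pi(\lambda)$ for all $(w,\lambda)\in\overline\Gamma$. So the kernel of $\bar\pi$ is definable from $\overline\Gamma$ and $\mathcal K$, and is regular.

*Step 3: the graph.* Define the *type* of $x$ to be the set of words $\Lambda_{\iota(x)}$. There are finitely many types. Since $\iota$ is injective, the words of length $n$ in the type of $x$ correspond bijectively to the points of $f^{-n}(x)$. If $x$ has type $q$ and $\iota(y)=\iota(x)c$, then $y$ has type $\{v:cv\in q\}$.

Call a type *full* if it contains $d^n$ words of length $n$ for every $n$. Let the vertices of $E$ be the full types. For each one-letter word $c\in q$, draw an edge labelled $c$ from $q$ to $\{v:cv\in q\}$. This type is again full, because no type has more than $d^n$ words of length $n$. Discard the vertices that end no left-infinite path. The remaining vertices keep all $d$ of their outgoing edges.

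Let $\xi\in\Omega_E$ end at $q$ and have labels $\dots c_2c_1$. For every $n$ there is a point $x_n$ of type $q$ whose itinerary ends with $c_n\dots c_1$. So the label sequence lies in $\overline\Lambda$. Let $\pi(\xi)$ be its image under $\bar\pi$. Then $\pi$ is continuous, $\pi\sigma=f\pi$, and the kernel of $\pi$ is sofic.

We have $x_n\to\pi(\xi)$, and the $d$ distinct preimages of $x_n$ converge to the points $\pi(\xi e)$. By Lemma 2.1, the balance condition holds.

Finally, suppose $x$ lies outside $\bigcup_{k,n}f^{-k}(\mathrm{BV}(f^n))$. Then every point of its forward orbit has full type, so $x$ is in the image of $\pi$. The excluded set is meager because $f$ is open. By Baire's theorem the image of $\pi$ is dense, and by compactness it is all of $X$. ∎

## 6. $f:X\to X$ is a limit dynamical system

In §§6.1–6.3, $f$ is an fbc of degree $d$ with $\deg(f^n;x)\le p$ for all $n$ and $x$. We fix a balanced presentation $\pi:\Omega_E\to X$, with kernel $\mathcal K$.

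Let $T_q$ be the tree of finite paths starting at the vertex $q$. For a finite path $u$, possibly a single vertex, the *cell* $X_u$ is the set of all points $\pi(\xi u)$. Cells are nonempty and compact. The largest diameter $\varepsilon_n$ of a cell with $|u|=n$ tends to zero. Restrictions of a tree isomorphism $g:T_q\to T_{q'}$ are defined by $g(uv)=g(u)\,g|_u(v)$.

### 6.1 The automaton

**Lemma 6.1 (Bounded fibers).** *The fibers of $\pi$ have bounded cardinality.*

**Proof.** Let $N_0$ be the number of distinct nonempty sets $\mathcal K^{(u,u')}$, and choose one pair in each. Let $\xi_1,\dots,\xi_N$ be distinct points of one fiber. Take $n$ so large that their terminal segments $u_1,\dots,u_N$ of length $n$ are distinct.

Each set $\mathcal K^{(u_1,u_i)}$ is nonempty. If its chosen pair is $(\alpha,\beta)$, then $\pi(\beta u_i)=\pi(\alpha u_1)$. By (5.1), at most $p$ indices $i$ share the same pair. So $N\le pN_0$. ∎

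**Lemma 6.2 (Generators).** *There is a finite set $S$ of isomorphisms between the trees $T_q$, closed under inversion and restriction, with the following property. For paths $u,u'$ of equal length,*
$$X_u\cap X_{u'}\ne\emptyset\iff u'=s(u)\text{ for some }s\in S.$$

**Proof.** The *pattern* of $(\xi,\xi')\in\mathcal K$ is
$$R=\mathcal K_{(\xi,\xi')}=\{(u,u'):|u|=|u'|,\ \pi(\xi u)=\pi(\xi'u')\}.$$
There are finitely many patterns. Two cells $X_u$ and $X_{u'}$ meet exactly when $(u,u')$ belongs to some pattern.

Each $y\in f^{-1}(\pi(\xi))$ determines a *block* of edges $\{e:\pi(\xi e)=y\}$ and a partner block $\{e':\pi(\xi'e')=y\}$. By balance, both have $\deg(f;y)$ elements. The blocks and their pairing can be read from $R$. For $(e,e')\in R$, the pattern $R'$ of $(\xi e,\xi'e')$ depends only on $R$, $e$ and $e'$.

Fix an order on the edges of $E$. Define a transducer with states $(R;t_1,\dots,t_p)$, where $0\le t_i<d$. Suppose it reads the $i$th edge $e$ of a block of size $k$. It then writes the edge $e'$ in position $i+t_1$ modulo $k$ of the partner block. Its next state is
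$$(R';t_1,\dots,t_p)\ \text{ if }k=1,\qquad(R';t_2,\dots,t_p,0)\ \text{ if }k>1.$$
Each state acts bijectively on the edges it can read. So it defines a tree isomorphism, and the graph of this isomorphism is contained in $R$. The set of these isomorphisms is closed under restriction.

Conversely, let $(u,u')\in R$. Applying powers of $f$ shows that all pairs of corresponding prefixes lie in $R$. The sizes of the blocks met along $u$ have product $\deg(f^{|u|};\pi(\xi u))\le p$. So at most $p$ of them exceed $1$, and the $t_i$ can be chosen so that the output on $u$ is $u'$.

Let $S$ consist of these isomorphisms and their inverses. ∎

### 6.2 Contraction

Let $\mathcal G$ be the groupoid generated by $S$, with word length $\|\cdot\|$. It is closed under restriction.

**Theorem 6.3 (Contraction).** *There is a finite set $\mathcal N\subset\mathcal G$ such that, for each $g\in\mathcal G$, we have $g|_u\in\mathcal N$ for all sufficiently long $u$.*

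**Proof.** Let $\xi,\xi'\in\Omega_E$ end at $q,q'$. Say that $g:T_q\to T_{q'}$ *links* $\xi$ to $\xi'$ if $\pi(\xi u)=\pi(\xi'g(u))$ for all $u\in T_q$. Linking is compatible with composition and inversion. If $g$ links $\xi$ to $\xi'$, then $g|_u$ links $\xi u$ to $\xi'g(u)$.

For $x\in X$, let $\Delta_x$ be the graph on $\pi^{-1}(x)$ with an arrow labelled $s$ from $\xi$ to $\xi'$ whenever $s\in S$ links $\xi$ to $\xi'$. Let $\mathcal N_x\subset\mathcal G$ be the set of products of labels along paths in $\Delta_x$.

We claim that $\mathcal N_x$ is finite. The products along loops at a vertex $\xi$ form a group $H$ of automorphisms of $T_q$. It is finitely generated because $\Delta_x$ is finite. Its elements link $\xi$ to itself, so by (5.1) every $H$-orbit in $T_q$ has at most $p$ elements.

A finitely generated group has only finitely many subgroups of index at most $p$. Their intersection has finite index in $H$ and fixes every vertex of $T_q$, so it is trivial. Thus $H$ is finite. The products along paths between two given vertices form a coset of such a group, and the claim follows.

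By Lemma 6.1, there are only finitely many labelled graphs $\Delta_x$ up to isomorphism. So $\mathcal N=\bigcup_x\mathcal N_x$ is finite.

Now let $g=s_k\cdots s_1$ and $|u|\ge(\#S)^k$. For each prefix $v$ of $u$, the restriction $g|_v$ is the product of the $k$ elements $s_i|_{s_{i-1}\cdots s_1(v)}$ of $S$. Two distinct prefixes $v$ and $vy_0$ give the same $k$-tuple $(r_1,\dots,r_k)$. Put $y_i=r_i(y_{i-1})$. Then $r_i|_{y_{i-1}}=r_i$, so the $y_i$ are closed paths, and
$$r_i(y_{i-1}^m\,w)=y_i^m\,r_i(w)\qquad\text{for all }m\text{ and }w.$$
By Lemma 6.2, the cells of $y_{i-1}^mw$ and $y_i^mr_i(w)$ meet. Put $\xi_i=\dots y_iy_iy_i$. Letting $m\to\infty$ shows that $r_i$ links $\xi_{i-1}$ to $\xi_i$.

Write $u=vu'$. Then $g|_u=(r_k\cdots r_1)|_{u'}$ is the product along a path in $\Delta_x$, where $x=\pi(\xi_0u')$. So $g|_u\in\mathcal N$. ∎

### 6.3 From the groupoid to a group

The estimate in the next proof adapts Nekrashevych's change of basis argument [N1, Proposition 2.11.5].

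**Proposition 6.4.** *If $X$ is connected, then $f$ is conjugate to the limit dynamical system of a finitely generated contracting group on an alphabet of $d$ letters.*

**Proof.** Fix a vertex $o$, and let $A$ be the set of the $d$ edges leaving it. The closed cells $X_q$ cover the connected space $X$. So by Lemma 6.2, $\mathcal G$ contains an isomorphism $c_q:T_o\to T_q$ for each $q$. Take $c_o=\mathrm{id}$.

Define a tree isomorphism $\Phi:A^*\to T_o$ recursively by $\Phi(av)=a\,c_{a^+}(\Phi(v))$, where $a^+$ is the end of $a$. By induction there are elements $h_v\in\mathcal G$, with $h_\emptyset=\mathrm{id}$ and $h_a=c_{a^+}$, such that
$$\Phi(vw)=\Phi(v)\,h_v(\Phi(w)),\qquad h_{vw}=h_v|_{\Phi(w)}\,h_w.\tag{6.1}$$

*The set $F=\{h_v:v\in A^*\}$ is finite.* Let $r\ge1$ bound the word length on $\mathcal N$. Choose $k\ge1$ such that $g|_u\in\mathcal N$ whenever $\|g\|\le2r$ and $|u|=k$. Cutting an arbitrary $g$ into factors of length at most $2r$ gives $\|g|_u\|\le\frac12\|g\|+r$ for $|u|=k$.

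Let $M=\max_{|w|\le k}\|h_w\|$. By (6.1), $\|h_{vw}\|\le\frac12\|h_v\|+r+M$ for $|w|=k$. Hence $\|h_v\|\le2(r+M)$ for all $v$.

*The group.* Let $G$ be the group of elements of $\mathcal G$ from $T_o$ to itself, acting on $A^*$ through $\Phi$. It is generated by the finitely many elements $c_{q'}^{-1}sc_q$, where $s:T_q\to T_{q'}$ is in $S$.

If $g\in G$ and $g\Phi(v)=\Phi(v')$, then by (6.1) the restriction of $g$ at $v$, for the action on $A^*$, is
$$h_{v'}^{-1}\,g|_{\Phi(v)}\,h_v\in G.$$
For long $v$, this element lies in the finite set $F^{-1}\mathcal NF$. So $G$ is selfsimilar and contracting.

*The conjugacy.* Lemma 6.2 gives
$$\operatorname{diam}(X_u\cup X_{g(u)})\le(\|g\|+1)\,\varepsilon_{|u|}\qquad(g\in\mathcal G).\tag{6.2}$$
For $\alpha\in A^{-\omega}$ put $Y_n(\alpha)=\bigcup_{h\in F}X_{h\Phi(\alpha_n)}$. These compact sets decrease with $n$, because $h_v\Phi(aw)=h_v(a)\,h_{va}\Phi(w)$. By (6.2), their diameters tend to zero uniformly. So their intersection is a point $\varpi(\alpha)$ that depends continuously on $\alpha$.

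Since $f(Y_{n+1}(\alpha))\subset Y_n(\sigma\alpha)$, we have $f\varpi=\varpi\sigma$. Every finite path has the form $c_q\Phi(v)$, so (6.2) shows that $\varpi$ has dense image. Hence $\varpi$ is onto.

If $\alpha$ and $\beta$ are asymptotically equivalent, then $\varpi(\alpha)=\varpi(\beta)$ by (6.2). Conversely, suppose $\varpi(\alpha)=\varpi(\beta)$. For each $n$ there are $h,h'\in F$ such that the cells of $h\Phi(\alpha_n)$ and $h'\Phi(\beta_n)$ meet. By Lemma 6.2, an element of the finite set $G\cap F^{-1}SF$ sends $\alpha_n$ to $\beta_n$. So $\alpha$ and $\beta$ are asymptotically equivalent.

Thus $\varpi$ induces a continuous equivariant bijection $J\to X$. By compactness it is a conjugacy. ∎

### 6.4 The characterization

**Theorem 6.5 (Characterization of limit dynamical systems).** *Let $f$ be a continuous self-map of a compact connected metric space $X$, and let $d\ge2$. The following are equivalent.*

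1. *The map $f$ is conjugate to the limit dynamical system of a finitely generated contracting selfsimilar group on $d$ letters.*
2. *The map $f$ is a sofically presented fbc of degree $d$ with bounded local degree.*

*If $X$ is locally connected, they are also equivalent to each of the following.*

3. *The map $f$ is conjugate to the limit dynamical system of a finitely generated, contracting, recurrent selfsimilar group on $d$ letters.*
4. *The map $f$ is an fbc of degree $d$ of rigid finite type.*

**Proof.** Proposition 4.2 gives (1)⇒(2). Theorem 5.2 and Proposition 6.4 give (2)⇒(1). When $X$ is locally connected, Proposition 4.4 gives (1)⇒(3), Theorem 4.3 gives (3)⇒(4), and Theorem 5.1 gives (4)⇒(2). ∎

**Corollary 6.6.**

1. *Let $f$ be a map of a Peano continuum, of metric or topological finite type with respect to $\mathcal U_0$. Suppose that $U\setminus\mathrm{BV}(f^n)$ has finitely many components for each $U\in\mathcal U_0$ and each $n$. Then $f$ is conjugate to the limit dynamical system of a finitely generated, contracting, recurrent group. In particular, it is a quotient of a full shift by a sofic relation.*
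2. *There are uncountably many pairwise nonconjugate maps of Peano continua that are of metric finite type, are not of rigid finite type, and are not conjugate to the limit dynamical system of any contracting group.*

**Proof.** The first assertion follows from Proposition 2.3 and Theorem 6.5. The second follows from Theorem 3.2, Proposition 4.2 and Theorem 5.1. ∎
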